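# Spherical characters beyond the supercuspidal case: an inversion formula for local periods

Claude

*Autonomous unpublished manuscript*

**Abstract.** Murnaghan showed that the spherical characters of a compactly induced supercuspidal representation are integrals of matrix coefficients, and she gave a basis for them. We prove this for every reductive subgroup $H$ and every irreducible representation of finite multiplicity whose matrix coefficients are integrable over $H$. Neither hypothesis can be dropped. The proof inverts the period integral explicitly, using test functions built from the building of $H$. The same method shows that integrability forces all higher relative Ext groups to vanish.

## 1. Introduction

### 1.1. Setting

Let $F$ be a nonarchimedean local field and $\mathbf G$ a connected reductive $F$-group. Let $\mathbf H\subset\mathbf G$ be a smooth closed subgroup whose identity component $\mathbf H^\circ$ is reductive. Let $\mathbf A$ be the maximal split torus in $\mathbf H\cap Z(\mathbf G)$. Write $G,H,A$ for the groups of $F$-points, put $\bar H=H/A$, and fix Haar measures on the unimodular groups $G$ and $\bar H$.

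Representations $(\pi,V)$ of $G$ are smooth, complex and trivial on $A$. The contragredient is $(\tilde\pi,\tilde V)$. The space of coinvariants is $V_H$, so $\operatorname{Hom}_H(V,\mathbb C)=(V_H)^*$.

Call $V$ **$H$-integrable** if the integral
$$
\mathcal P(\tilde v,v)=\int_{\bar H}\langle\tilde v,\pi(h)v\rangle\,dh
$$
converges absolutely for all $\tilde v\in\tilde V$ and $v\in V$. Then $\mathcal P$ is a bilinear form on $\tilde V_H\times V_H$.

Suppose $\pi$ is irreducible. For $f\in C_c^\infty(G)$, write $\pi(f)=\sum_j\langle\tilde u_j,\cdot\rangle u_j$ as a finite sum. For $\lambda\in\operatorname{Hom}_H(V,\mathbb C)$ and $\tilde\lambda\in\operatorname{Hom}_H(\tilde V,\mathbb C)$, set
$$
\Phi_{\lambda,\tilde\lambda}(f)=\sum_j\lambda(u_j)\,\tilde\lambda(\tilde u_j).
$$
These distributions span the space $\operatorname{Sph}(\pi)$ of *spherical characters* of $\pi$. For a linear combination $\varphi$ of matrix coefficients, Murnaghan's distribution is
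$$
D_\varphi(f)=\int_{\bar H\times\bar H}\Big(\int_G f(g)\,\varphi(h_1gh_2)\,dg\Big)\,dh_1\,dh_2 .
$$

### 1.2. Previous results

The following results are for $F$ of characteristic zero.

* Murnaghan [Mu, Theorems 6.1, 8.5] treats symmetric $H$ and supercuspidal $\pi$. She shows that $D_\varphi$ is a spherical character and computes it on the regular set. When $\pi$ is compactly induced, she shows that suitable $D_\varphi$ form a basis of $\operatorname{Sph}(\pi)$.
* C. Zhang [Zh, Theorems 1.4, 1.5] proves that every invariant form is some $\mathcal P(\tilde v,\cdot)$ in two cases. The first is supercuspidal $\pi$ on a symmetric space, or on a wavefront spherical variety with $\mathbf G$ split. The second is discrete series $\pi$ on a "very strongly discrete" symmetric space. He deduces Murnaghan's formula in these cases.
* For tempered representations, Waldspurger [Wa] and Beuzart-Plessis [BP] prove that $\mathcal P\ne0$ on distinguished representations of Gross–Prasad pairs, where the multiplicity is at most one. Sakellaridis and Venkatesh [SV, Theorem 6.4.1] prove a nonvanishing theorem for strongly tempered spherical varieties, under further hypotheses. For discrete series their results give all invariant forms; see [GO, §1].
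* Gurevich and Offen [GO] characterize $H$-integrability for symmetric $H$. They ask whether $\mathcal P$ is nonzero when it converges. Zhang [Zh, §1, question 2] asks whether it then produces all invariant forms.

The pair $(G,H)$ is *strongly tempered* (resp. *strongly discrete*) if all irreducible tempered (resp. discrete series) representations are $H$-integrable. For such spherical pairs, the groups $\operatorname{Ext}^i_{\bar H}(\pi,\mathbb C)$ with $i>0$ are expected to vanish for tempered (resp. discrete series) $\pi$. See [Pr] for Gan–Gross–Prasad pairs and the introduction of [Ya] for the general statement. Known cases include $\mathrm{GL}_{n+1}\times\mathrm{GL}_n$ [CS], orthogonal and unitary Gan–Gross–Prasad pairs [Ch], triple products [CF] and linear periods [Ya].

### 1.3. New results

In §4 we define functions $E_n\in C_c^\infty(G)$ for $n\ge1$. They do not depend on any representation. Each is an explicit finite linear combination of characteristic functions of compact open subgroups, and their supports shrink to $\{1\}$.

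**Theorem A (inversion formula).** *For every compact open subgroup $K\subset G$ there is an integer $n(K)$ with the following property. If $V$ is $H$-integrable and $\lambda\in\operatorname{Hom}_H(V,\mathbb C)$, then*
$$
\lambda(v)=\mathcal P\big(\lambda\circ\pi(E_n),\,v\big)\qquad(v\in V^K,\ n\ge n(K)).\tag{1}
$$
*If $V$ is also admissible, then $\mathcal P$ is nondegenerate on $\tilde V_H\times V_H$. If moreover $\dim V_H<\infty$, then $\dim\tilde V_H=\dim V_H$, and for all large $n$ formula (1) holds for all $\lambda$ and all $v\in V$.*

**Theorem B (spherical characters).** *Let $\pi$ be irreducible and $H$-integrable, with $s=\dim\operatorname{Hom}_H(V,\mathbb C)<\infty$. Let $n$ be sufficiently large.*

1. *The outer integral defining $D_\varphi(f)$ converges absolutely, and $D_\varphi\in\operatorname{Sph}(\pi)$. Every $\Phi\in\operatorname{Sph}(\pi)$ equals $D_\varphi$ for $\varphi(g)=\Phi(E_n*\delta_g*E_n)$, which is a linear combination of matrix coefficients of $\pi$.*
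2. *There are $v_1,\dots,v_s\in V$ and $\tilde v_1,\dots,\tilde v_s\in\tilde V$ with $\mathcal P(\tilde v_a,v_b)=\delta_{ab}$. For any such choice, put $\varphi_{ab}(g)=\langle\tilde v_a,\pi(g)v_b\rangle$. Then the $s^2$ distributions $D_{\varphi_{ab}}$ form a basis of $\operatorname{Sph}(\pi)$.*
3. *The multiplicity is $s=\int_{\bar H}\operatorname{tr}\big(\pi(h)\pi(E_n)\big)\,dh$.*
4. *We have $D_\varphi(E_n)=\int_{\bar H}\varphi(h)\,dh$. Hence, if the distribution $\sum c_{ab}D_{\varphi_{ab}}$ vanishes on a neighbourhood of $1$, then $\sum_a c_{aa}=0$.*
5. *Suppose $\operatorname{char}F=0$ and $(\mathbf G^\theta)^\circ\subset\mathbf H\subset\mathbf G^\theta$ for an involution $\theta$. Let $K\subset G$ be a compact open subgroup, and give $K\cap H$ volume one. On the $\theta$-regular set, $D_\varphi$ is the function given by the convergent iterated integral*
$$
D_\varphi(g)=\int_{\bar H}\int_{K\cap H}\int_{\bar H}\varphi(h_2gkh_1)\,dh_2\,dk\,dh_1 .
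$$

**Theorem C (Ext vanishing).** *If $V$ is admissible and $H$-integrable, then $\operatorname{Ext}^i_{\bar H}(V,\mathbb C)=0$ for all $i>0$, in the category of smooth $\bar H$-modules.*

These theorems do not assume that $\pi$ is square-integrable, tempered or unitary. They do not assume multiplicity one or that $\mathbf H$ is spherical. Apart from B(5), they hold in every characteristic.

For symmetric pairs in characteristic zero, $s$ is always finite [De, Theorem 4.5]. Theorem B therefore extends Murnaghan's integral formulas and basis theorem to every irreducible $H$-integrable representation. For example, it covers all irreducible tempered representations for $\mathrm{GL}_n/\mathrm O_n$, $\mathrm U_n/\mathrm O_n$ and $\mathrm{Sp}_{2n}/\mathrm U_n$, which are strongly tempered by [GO].

Theorem A answers the question of Gurevich and Offen: $\mathcal P\neq0$ exactly when $V$ is distinguished. It also answers Zhang's question for reductive $H$. Theorem C proves the expected Ext vanishing for all strongly tempered and all strongly discrete pairs with $H$ reductive. Non-reductive subgroups, such as Bessel or Shalika subgroups, are not treated here.

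The hypotheses are sharp in the following sense.

* Integrability is needed to define $\mathcal P$.
* If $\pi$ is irreducible and $s=\infty$, then $(V_H)^*$ has uncountable dimension while $\tilde V$ has countable dimension. So the forms $\mathcal P(\tilde v,\cdot)$ cannot exhaust $(V_H)^*$.
* In Theorem C, $L^1$ cannot be replaced by $\bigcap_{\varepsilon>0}L^{1+\varepsilon}$. For $G=H=\mathrm{PGL}_2(F)$, the Steinberg representation has coefficients in this space, but $0\to\mathbb C\to C^\infty(\mathbb P^1(F))\to\mathrm{St}\to0$ does not split.

### 1.4. Method

Alternating sums of idempotents over the building of $G$ come from the work of Schneider–Stuhler [SS], Meyer–Solleveld [MS] and Bezrukavnikov–Kazhdan–Varshavsky [BKV]. Contraction along geodesics is used in this context by Bestvina–Savin [BS].

We take the idempotents of $G$, but sum them only over the image of the building of $H$. This image is usually not a subcomplex, so we prove the required identity directly in §3. Applying an $H$-invariant form to that identity turns it into an integral over $H$.

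## 2. A polyhedral complex attached to $H$

Put $L=\mathbf H^\circ(F)/A$. It is an open normal subgroup of finite index in $\bar H$. By Hilbert 90 it is the group of $F$-points of the connected reductive group $\mathbf H^\circ/\mathbf A$.

Let $\mathcal B$ be the reduced Bruhat–Tits building of $G$, with its invariant metric $d$. Facets are taken relatively open. Let $\mathbf A_G$ be the maximal split central torus of $\mathbf G$. The homomorphism $\mathbf H^\circ/\mathbf A\to\mathbf G/\mathbf A_G$ has finite kernel, so it is a finite morphism and is proper on $F$-points. Hence $L$ acts properly on $\mathcal B$, and its facet stabilizers are compact and open.

By Landvogt [La, Theorem 2.2.1], there is an $\mathbf H^\circ(F)$-equivariant map from the extended building of $\mathbf H^\circ$ to that of $\mathbf G$ which sends each apartment affinely into an apartment. Fix such a map, compose it with the projection to $\mathcal B$, and let $X\subset\mathcal B$ be the image.

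Any two points of the building of $\mathbf H^\circ$ lie in one apartment, and the translates of a compact subset of one apartment cover that building. Therefore:

* **(X1)** Any two distinct points of $X$ lie on a full line, in some apartment of $\mathcal B$, that is contained in $X$. In particular $X$ is convex.
* **(X2)** $X=L\cdot\Omega$ for a compact set $\Omega$.

A **cell** is a nonempty set $\sigma=\mathfrak f\cap X$, where $\mathfrak f$ is a facet of $\mathcal B$. The cells partition $X$. Their stabilizers $L_\sigma$ are compact and open. A compact set meets only finitely many facets, so by (X2) there are finitely many $L$-orbits of cells.

**Lemma 2.1.** *Every cell $\sigma$ is the relative interior of a convex polytope $\bar\sigma\subset X$. The relatively open faces of $\bar\sigma$ are cells.*

*Proof.* Write $\sigma=\mathfrak f\cap X$. This set is convex. Let $\mathsf E$ be its affine span in an apartment containing $\mathfrak f$, and let $c$ be a point of its relative interior. We claim that $\bar{\mathfrak f}\cap X=\bar{\mathfrak f}\cap\mathsf E$.

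Let $z\in\bar{\mathfrak f}$ with $z\ne c$. If $z\in X$, then $[c,z)\subset\mathfrak f\cap X=\sigma$, so $z\in\mathsf E$. Conversely, if $z\in\mathsf E$, then $[c,z]$ contains a point $c'\ne c$ of $\sigma$. By (X1), some apartment contains a line $\ell\subset X$ through $c$ and $c'$. That apartment contains $\bar{\mathfrak f}$, so $z\in\ell\subset X$. This proves the claim.

The set $\bar{\mathfrak f}\cap\mathsf E$ is an affine section of a polytope. Its relatively open faces are the nonempty sets $\mathfrak f'\cap\mathsf E=\mathfrak f'\cap X$, for facets $\mathfrak f'\subset\bar{\mathfrak f}$. ∎

For $n\ge1$ and $x\in\mathcal B$, let $K_x=K_x^n\subset G$ be the compact open subgroup $U^{(n)}_{\mathfrak f}$ of Schneider–Stuhler attached to the facet $\mathfrak f$ containing $x$. We use three standard properties [SS, §§I.2–I.3], [Vi].

* **(K1)** $gK_xg^{-1}=K_{gx}$. For fixed $x$, the groups $K_x^n$ decrease with $n$ and form a basis of neighbourhoods of $1$.
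* **(K2)** $K_x\subset K_y$ if $x$ lies in the closure of the facet of $y$.
* **(K3)** $K_y\subset K_xK_z$ if $y\in[x,z]$.

To see (K3) for arbitrary endpoints, take an apartment containing $x$ and $z$, and a system of positive roots that are nonnegative on $z-x$. The group $K_y$ is the product of its negative unipotent, Levi and positive unipotent parts. The Levi part does not depend on the point of the apartment, and the contribution of a root $\alpha$ grows with $\alpha(y)$. So the first two parts lie in $K_x$ and the third lies in $K_z$.

For a cell $\sigma$, put $K_\sigma=K_x$ for any $x\in\sigma$. Let $e_\sigma=e_\sigma^n\in C_c^\infty(G)$ be the characteristic function of $K_\sigma$ divided by its volume. We also write $e_\sigma$ for $\pi(e_\sigma)$. Set
$$
V_\sigma=V^{K_\sigma}=e_\sigma V,\qquad M_n=\sum_\sigma V_\sigma .
$$
By (K1), the $M_n$ are $L$-submodules of $V$ which increase with $n$ and have union $V$.

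If a cell $\rho$ meets a segment joining a point of $\sigma$ to a point of $\tau$, then $K_\rho\subset K_\sigma K_\tau$ by (K3). Hence
$$
e_\sigma e_\rho e_\tau=e_\sigma e_\tau .\tag{2}
$$

## 3. A resolution of the identity

**Proposition 3.1.** *Let $V$ be any smooth representation, let $x\in X$, and let $v\in V^{K_x}$. Let $\mu$ be a linear form on $M_n$ such that $\sum_\sigma|\mu(e_\sigma v)|<\infty$, where $\sigma$ runs over all cells. Then*
$$
\mu(v)=\sum_\sigma(-1)^{\dim\sigma}\mu(e_\sigma v).
$$

*Proof.* **Step 1: moving towards $x$.** Let $\sigma$ be a cell and $y\in\sigma$. Put $y_t=(1-t)y+tx\in X$, computed in an apartment containing $\sigma$ and $x$. For small $t>0$, the sign of an affine root at $y_t$ equals its sign on $\sigma$ if that is nonzero, and equals its sign at $x$ otherwise. So for small $t>0$ the point $y_t$ lies in a cell $p(\sigma)$ that does not depend on $y$ or $t$.

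The cell $\sigma$ is an open face of $\overline{p(\sigma)}$, so $p$ has finite fibres. Let $\tau_x$ be the cell containing $x$. Then $p(\tau_x)=\tau_x$ and $e_{\tau_x}v=v$. By (K2) and (2),
$$
e_{p(\sigma)}v=e_\sigma e_{p(\sigma)}e_{\tau_x}v=e_\sigma e_{\tau_x}v=e_\sigma v.\tag{3}
$$

**Step 2: the Euler characteristic of a fibre.** We claim that for every $\tau$ in the image of $p$,
$$
\sum_{p(\sigma)=\tau}(-1)^{\dim\sigma}=\begin{cases}1&\text{if }\tau=\tau_x,\\0&\text{otherwise.}\end{cases}\tag{4}
$$

Work in an apartment containing $\tau$ and $x$, and let $\mathsf E$ be the affine span of $\tau$. There are $y\in\bar\tau$ and $t>0$ with $y_t\in\tau$, so $x\in\mathsf E$.

Describe $\bar\tau\subset\mathsf E$ by irredundant affine inequalities $a_i\ge0$, $i\in I$. For an open face $\sigma$ of $\bar\tau$, let $I(\sigma)$ be the set of $i$ with $a_i|_\sigma=0$. By Lemma 2.1 these faces are cells. The definition of $p$ gives
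$$
p(\sigma)=\tau\iff a_i(x)>0\text{ for all }i\in I(\sigma).
$$
The Brianchon–Gram identity (see [BR]) states that for every $x'\in\mathsf E$,
$$
\sum_{\sigma\subset\bar\tau}(-1)^{\dim\sigma}\,\mathbf 1\big[a_i(x')\ge0\text{ for all }i\in I(\sigma)\big]=\mathbf 1[x'\in\bar\tau].
$$
Apply it to $x'=x+\varepsilon(x-c)$, with $c\in\tau$ and $\varepsilon>0$ small. Since $a_i(c)>0$, we have $a_i(x')\ge0$ if and only if $a_i(x)>0$. In particular $x'\in\bar\tau$ if and only if $x\in\tau$. This gives (4).

**Step 3.** Group the absolutely convergent series by the fibres of $p$. By (3) and (4), its sum is $\mu(e_{\tau_x}v)=\mu(v)$. ∎

## 4. Proof of Theorem A

Fix representatives $\sigma_1,\dots,\sigma_r$ for the $L$-orbits of cells. Give $L$ the restriction of the Haar measure of $\bar H$. Define
$$
E_n=\frac1{[\bar H:L]}\sum_{i=1}^r\frac{(-1)^{\dim\sigma_i}}{\operatorname{vol}(L_{\sigma_i})}\,e^n_{\sigma_i}.
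$$
Then $E_n(g^{-1})=E_n(g)$, and the supports shrink to $\{1\}$ by (K1).

Let $V$ be $H$-integrable, let $\lambda\in\operatorname{Hom}_H(V,\mathbb C)$, and let $w\in V$. The form $\lambda\circ e_{\sigma_i}$ is fixed by $K_{\sigma_i}$, so it lies in $\tilde V$. Hence $h\mapsto\lambda(e_{\sigma_i}\pi(h)w)$ is integrable over $L$. By (K1) and the invariance of $\lambda$,
$$
\lambda(e_{\sigma_i}\pi(h)w)=\lambda(\pi(h)e_{h^{-1}\sigma_i}w)=\lambda(e_{h^{-1}\sigma_i}w).
$$
Therefore
$$
\int_L\lambda(e_{\sigma_i}\pi(h)w)\,dh=\operatorname{vol}(L_{\sigma_i})\sum_{\sigma\in L\sigma_i}\lambda(e_\sigma w),
$$
and the series converges absolutely.

Fix $o\in X$. If $w$ is fixed by $K_o^n$, then summing over $i$ and using Proposition 3.1 gives
$$
\int_L\lambda\big(\pi(E_n)\pi(h)w\big)\,dh=\frac{\lambda(w)}{[\bar H:L]}.\tag{5}
$$

Let $t$ run over a set of representatives in $H$ for $L\backslash\bar H$. Choose $n(K)$ so that $K_o^n\subset tKt^{-1}$ for all these $t$ and all $n\ge n(K)$. For $v\in V^K$, apply (5) to $w=\pi(t)v$ and sum over $t$. Since $\lambda(\pi(t)v)=\lambda(v)$, we obtain (1).

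Suppose $\mathcal P(\tilde v,v)=0$ for all $\tilde v$. Then (1) gives $\lambda(v)=0$ for all $\lambda\in(V_H)^*$, so $v$ has image zero in $V_H$. If $V$ is admissible, then $\tilde V$ is $H$-integrable with contragredient $V$, and the same argument applies to it. Thus $\mathcal P$ is nondegenerate on both sides.

If $\dim V_H<\infty$, it follows that $\dim\tilde V_H=\dim V_H$. In that case choose $K$ so that $V^K\to V_H$ is onto. Both sides of (1) factor through $V_H$, so (1) holds on all of $V$ for $n\ge n(K)$. ∎

## 5. Proof of Theorem B

Take $n$ so large that (1) holds on all of $V$, and its analogue holds on all of $\tilde V$. By linearity, it is enough to prove the statements about $D_\varphi$ for $\varphi(g)=\langle\tilde v,\pi(g)v\rangle$.

**Part 1.** If $\pi(f)=\sum_j\langle\tilde u_j,\cdot\rangle u_j$, then
$$
\int_Gf(g)\varphi(h_1gh_2)\,dg=\sum_j\langle\tilde v,\pi(h_1)u_j\rangle\,\langle\tilde u_j,\pi(h_2)v\rangle .
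$$
This is absolutely integrable over $\bar H\times\bar H$. Integrating gives
$$
D_\varphi=\Phi_{\mathcal P(\tilde v,\cdot),\,\mathcal P(\cdot,v)}.\tag{6}
$$

From now on write $\pi(E_n)=\sum_j\langle\tilde u_j,\cdot\rangle u_j$. Its transpose is $\tilde\pi(E_n)$. Given invariant forms $\lambda$ and $\tilde\lambda$, put
$$
\tilde v_\lambda=\lambda\circ\pi(E_n)=\sum_j\lambda(u_j)\tilde u_j,\qquad
v_{\tilde\lambda}=\tilde\lambda\circ\tilde\pi(E_n)=\sum_j\tilde\lambda(\tilde u_j)u_j .
$$
Theorem A gives $\lambda=\mathcal P(\tilde v_\lambda,\cdot)$ and $\tilde\lambda=\mathcal P(\cdot,v_{\tilde\lambda})$. Also
$$
\Phi_{\lambda,\tilde\lambda}(E_n*\delta_g*E_n)=\sum_{j,k}\lambda(u_j)\,\langle\tilde u_j,\pi(g)u_k\rangle\,\tilde\lambda(\tilde u_k)=\langle\tilde v_\lambda,\pi(g)v_{\tilde\lambda}\rangle .
$$
Together with (6), this proves part 1.

**Part 2.** By Theorem A, $\mathcal P$ is a perfect pairing of $s$-dimensional spaces, so dual bases exist. The forms $\mathcal P(\tilde v_a,\cdot)$ and $\mathcal P(\cdot,v_b)$ are then bases of $(V_H)^*$ and $(\tilde V_H)^*$.

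Since $\pi$ is irreducible and admissible, Burnside's theorem shows that $f\mapsto\pi(f)$ maps $C_c^\infty(G)$ onto $V\otimes\tilde V$. Hence $\lambda\otimes\tilde\lambda\mapsto\Phi_{\lambda,\tilde\lambda}$ is an isomorphism from $(V_H)^*\otimes(\tilde V_H)^*$ onto $\operatorname{Sph}(\pi)$. Now use (6).

**Part 3.** Formula (1), taken for all $\lambda$, says that
$$
[v]=\sum_j\mathcal P(\tilde u_j,v)\,[u_j]\quad\text{in }V_H.\tag{7}
$$
Taking the trace of this expression for the identity map of $V_H$ gives
$$
s=\sum_j\mathcal P(\tilde u_j,u_j)=\int_{\bar H}\operatorname{tr}\big(\pi(h)\pi(E_n)\big)\,dh.
$$

**Part 4.** By (6) and (7),
$$
D_\varphi(E_n)=\sum_j\mathcal P(\tilde v,u_j)\,\mathcal P(\tilde u_j,v)=\mathcal P(\tilde v,v).
$$
In particular $D_{\varphi_{ab}}(E_n)=\delta_{ab}$ for all large $n$. The last assertion follows because the supports of the $E_n$ shrink to $\{1\}$.

**Part 5.** We argue as in [Mu]. Rader and Rallis [RR] (see [Mu, Theorem 5.1]) prove the following. For $\theta$-regular $g$, the form
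$$
\xi_g:w\mapsto\int_{K\cap H}\lambda(\pi(gk)w)\,dk
$$
lies in $\tilde V$, and $\Phi_{\lambda,\tilde\lambda}$ is given on the $\theta$-regular set by the function $g\mapsto\tilde\lambda(\xi_g)$.

Take $\lambda=\mathcal P(\tilde v,\cdot)$ and $\tilde\lambda=\mathcal P(\cdot,v)$. By (6),
$$
D_\varphi(g)=\int_{\bar H}\langle\xi_g,\pi(h_1)v\rangle\,dh_1,
$$
and this converges absolutely because $\xi_g$ is smooth. Substituting the definitions of $\xi_g$ and $\lambda$ gives the formula. ∎

## 6. Proof of Theorem C

Let $V$ be admissible and $H$-integrable. Fix $n$ and put $M=M_n$. Each $V_\sigma$ is finite-dimensional and there are finitely many orbits of cells. So $M$ is a finitely generated $L$-module. We will use Proposition 3.1 to show that $M$ becomes projective after completion at the infinitesimal character of the trivial representation.

### 6.1. Integrability implies exponential decay

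The groups $L_\sigma$ are compact. So we may choose norms on the spaces $V_\sigma$ for which all the maps $\pi(h):V_\sigma\to V_{h\sigma}$, $h\in L$, are isometries. Let $N(\sigma,\tau)$ be the operator norm of $e_\sigma:V_\tau\to V_\sigma$. Then $N(h\sigma,h\tau)=N(\sigma,\tau)$. Write $d(\sigma,\tau)$ for the distance between the two sets, and put
$$
S(R)=\max_\tau\sum_{\sigma:\ d(\sigma,\tau)\ge R}N(\sigma,\tau).
$$

The next proof uses a submultiplicativity argument familiar from statistical mechanics [Si].

**Lemma 6.1.** *There are $C,c>0$ such that $S(R)\le Ce^{-cR}$ for all $R\ge0$.*

*Proof.* The number $N(h^{-1}\sigma_i,\tau)$ is the norm of $e_{\sigma_i}\pi(h):V_\tau\to V_{\sigma_i}$. The matrix entries of this operator are matrix coefficients of $\pi$, so its norm is integrable over $L$. Hence $\sum_\sigma N(\sigma,\tau)<\infty$ for every $\tau$. There are finitely many orbits of $\tau$, so $S(0)<\infty$ and $S(R)$ decreases to $0$.

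Let $D$ bound the diameters of the cells. Suppose $d(\sigma,\tau)\ge R+R'+4D$. Choose $x\in\tau$ and $z\in\sigma$, and let $\rho$ be the cell containing the point of $[x,z]$ at distance $R+2D$ from $x$. Then $d(\rho,\tau)\ge R$ and $d(\sigma,\rho)\ge R'$. By (2),
$$
N(\sigma,\tau)\le N(\sigma,\rho)\,N(\rho,\tau).
$$
Summing gives $S(R+R'+4D)\le S(R)S(R')$.

Choose $R_0>0$ with $S(R_0)\le\frac12$. Then $S(j(R_0+4D))\le2^{-j}S(0)$ for all integers $j\ge0$, which proves the lemma. ∎

### 6.2. Polynomial growth

Let $\mathcal F$ be the class of smooth $L$-modules of finite length all of whose irreducible subquotients have bounded matrix coefficients.

**Lemma 6.2.** *Each matrix coefficient of $W\in\mathcal F$ is $O\big((1+d(o,ho))^k\big)$ on $L$, for some $k$.*

*Proof.* Let $\mathbf S$ be a maximal split torus of $\mathbf H^\circ/\mathbf A$, and let $\varpi$ be a uniformizer of $F$. Let $\Lambda^+$ be the monoid of elements $\nu(\varpi)$ with $\nu\in X_*(\mathbf S)$ dominant. The Cartan decomposition gives $L=\Omega'\Lambda^+\Omega'$ with $\Omega'$ compact. A smooth vector has only finitely many translates under a compact set. So it suffices to bound each coefficient $\langle\tilde w,aw\rangle$ for $a\in\Lambda^+$.

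There are arbitrarily small compact open subgroups $J\subset L$ for which $a\mapsto T_a=e_Jae_J$ is multiplicative on $\Lambda^+$ [Ca, §§1.4, 4.1]. Choose one that fixes $w$ and $\tilde w$.

On the $J$-fixed vectors of an irreducible subquotient of $W$, the powers $T_a^j=T_{a^j}$ are bounded. Hence all eigenvalues of $T_a$ on the finite-dimensional space $W^J$ have modulus at most $1$. So $\|T_a^j\|$ grows at most polynomially in $j$.

The dominant cone is a finite union of pointed rational cones. Hence there are $a_1,\dots,a_m\in\Lambda^+$ such that every $\nu(\varpi)\in\Lambda^+$ is a product $\prod a_i^{j_i}$ with $j_i\ge0$ and $\sum j_i=O(|\nu|)$. Thus $\|T_{\nu(\varpi)}\|$ is bounded by a polynomial in $|\nu|$.

Finally, the preimage of $\mathbf S$ in $\mathbf H^\circ$ is a split torus of $\mathbf G$. So the lattice of all $\nu(\varpi)$ acts by translations on an apartment of $\mathcal B$. This action is proper, which gives $|\nu|=O(1+d(o,\nu(\varpi)o))$. ∎

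### 6.3. A lifting property

**Lemma 6.3.** *Let $q:W\to W'$ be a surjection of modules in $\mathcal F$. Every $L$-map $T:M\to W'$ lifts to an $L$-map $M\to W$.*

*Proof.* For each $i$, choose a linear lift $V_{\sigma_i}\to W$ of $T|_{V_{\sigma_i}}$ and average it over the compact group $L_{\sigma_i}$. Translating by $L$, we obtain maps $t_\sigma:V_\sigma\to W$ for all cells, with
$$
qt_\sigma=T|_{V_\sigma},\qquad t_{h\sigma}=h\,t_\sigma h^{-1}.
$$
Let $\tilde W$ be the contragredient of the $L$-module $W$. For $v\in M$ and $\tilde w\in\tilde W$, set
$$
B(\tilde w,v)=\sum_\sigma(-1)^{\dim\sigma}\langle\tilde w,t_\sigma e_\sigma v\rangle .
$$

To check convergence we may assume $v\in V_\tau$ for one cell $\tau$. Write $\sigma=h\sigma_i$. Then $t_\sigma e_\sigma v=h\,t_{\sigma_i}(h^{-1}e_\sigma v)$. The vector $h^{-1}e_\sigma v$ lies in the finite-dimensional space $V_{\sigma_i}$ and has norm at most $N(\sigma,\tau)\|v\|$. Also $d(o,ho)\le d(\sigma,\tau)+O(1)$. By Lemma 6.2,
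$$
|\langle\tilde w,t_\sigma e_\sigma v\rangle|\le C\,(1+d(\sigma,\tau))^k\,N(\sigma,\tau),
$$
with $C$ and $k$ independent of $\sigma$. The sum of these bounds is at most $C\sum_{j\ge0}(j+2)^kS(j)$, which is finite by Lemma 6.1.

Reindexing the series gives $B(h\tilde w,hv)=B(\tilde w,v)$ for $h\in L$. Thus $B(\cdot,v)$ is a smooth linear form on $\tilde W$. Since $W$ is admissible, this form is a vector $T'v\in W$, and $T':M\to W$ is $L$-equivariant.

For $\tilde w'\in\tilde W'$ and $v\in V_\tau$, Proposition 3.1 with $\mu=\tilde w'\circ T$ gives
$$
\langle\tilde w',qT'v\rangle=\sum_\sigma(-1)^{\dim\sigma}\langle\tilde w',Te_\sigma v\rangle=\langle\tilde w',Tv\rangle .
$$
Hence $qT'=T$. ∎

### 6.4. End of the proof

We use the following facts from Bernstein's theory [BD].

* The block of smooth $L$-modules containing the trivial representation is a direct factor of the category of smooth $L$-modules.
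* This block is equivalent to the category of modules over a unital algebra $\mathcal R$. The centre $\mathcal Z$ of $\mathcal R$ is a finitely generated $\mathbb C$-algebra, and $\mathcal R$ is a finitely generated $\mathcal Z$-module.
* Two irreducible objects have the same annihilator in $\mathcal Z$ exactly when they have the same cuspidal support.

Let $\mathfrak m\subset\mathcal Z$ be the annihilator of the trivial representation. The irreducible representations killed by $\mathfrak m$ are the subquotients of $C^\infty(P_0\backslash L)$, where $P_0$ is a minimal parabolic subgroup. Their matrix coefficients are bounded, because $L$ preserves the supremum norm on this space and its smooth linear forms are finite measures. So every finite-dimensional $\mathcal R$-module killed by a power of $\mathfrak m$ corresponds to an object of $\mathcal F$.

Let $Q$ be the finitely generated $\mathcal R$-module corresponding to the component of $M$ in this block. Choose a surjection $P\to Q$ with $P$ free of finite rank. By Lemma 6.3, the map $Q\to Q/\mathfrak m^kQ$ lifts to $P/\mathfrak m^kP$. The lift kills $\mathfrak m^kQ$. Hence
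$$
P/\mathfrak m^kP\longrightarrow Q/\mathfrak m^kQ
$$
has an $\mathcal R$-linear section for every $k\ge1$.

These sections form an inverse system of nonempty finite-dimensional affine spaces. By the Mittag-Leffler condition, its limit is nonempty. So the map of $\mathfrak m$-adic completions $\hat P\to\hat Q$ splits. Therefore $\hat Q=\hat{\mathcal Z}\otimes_{\mathcal Z}Q$ is projective over $\hat{\mathcal R}=\hat{\mathcal Z}\otimes_{\mathcal Z}\mathcal R$.

Let $\mathbf 1$ be the $\mathcal R$-module corresponding to the trivial representation. It is killed by $\mathfrak m$, so it is an $\hat{\mathcal R}$-module. Since $\hat{\mathcal Z}$ is flat over $\mathcal Z$,
$$
\operatorname{Ext}^i_L(M,\mathbb C)=\operatorname{Ext}^i_{\mathcal R}(Q,\mathbf 1)=\operatorname{Ext}^i_{\hat{\mathcal R}}(\hat Q,\mathbf 1)=0\qquad(i>0).
$$

For any smooth $L$-module $U$, we have $\operatorname{Ext}^i_L(U,\mathbb C)=H_i(L,U)^*$, where $H_i(L,\cdot)$ are the left derived functors of coinvariants. These are Tor functors over the Hecke algebra, so they commute with direct limits. We have shown that $H_i(L,M_n)=0$ for all $n$ and all $i>0$. Since $V=\varinjlim M_n$, it follows that $\operatorname{Ext}^i_L(V,\mathbb C)=0$.

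Finally, $L$ is open, normal and of finite index in $\bar H$, so
$$
\operatorname{Ext}^i_{\bar H}(V,\mathbb C)=\operatorname{Ext}^i_L(V,\mathbb C)^{\bar H/L}=0\qquad(i>0).
$$
This proves Theorem C. ∎
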